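\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\FPT}{{\sf FPT}}
\newcommand{\Wone}{{\sf W}[1]}
\newcommand{\nx}{\operatorname{next}}

\title{On the fixed-parameter tractability of finding\\ subdivisions of spindles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{spindle} is a digraph formed by internally vertex-disjoint directed paths with a common first vertex and a common last vertex. We show that one can decide deterministically in time $|A(F)|^{O(|V(F)|)}\cdot n^{O(1)}$ whether a digraph contains a subdivision of a given spindle $F$. Thus finding $k$ internally vertex-disjoint directed $(u,v)$-paths of lengths at least $\ell_1,\ldots,\ell_k$ is \FPT{} parameterized by $\ell_1+\cdots+\ell_k$. This answers a question of Ara\'ujo, Campos, Maia, Sau, and Silva, who left it open even for two paths, for constant lengths, and for acyclic digraphs. For two paths with $\ell_1\le\ell_2$, we improve their running time from $2^{O(\ell_2)}\cdot n^{O(\ell_1)}$ to $2^{O(\ell_2+\ell_1\log\ell_1)}\cdot n^{O(1)}$. Finally, we show that the number of paths has to be part of the parameter: if $F$ may have parallel arcs, then the problem is \Wone-hard parameterized by $|V(F)|$, even on acyclic digraphs.
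\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\ell_1,\ldots,\ell_k$ be positive integers. The \emph{$(\ell_1,\ldots,\ell_k)$-spindle} consists of two vertices $u$ and $v$, its \emph{tail} and its \emph{head}, and $k$ internally vertex-disjoint directed $(u,v)$-paths with $\ell_1,\ldots,\ell_k$ arcs. When all lengths equal $\ell$, it is called the \emph{$(k\times\ell)$-spindle}. A digraph contains a \emph{subdivision} of the spindle if two of its vertices are joined by $k$ such paths with {\sl at least} $\ell_1,\ldots,\ell_k$ arcs. Taking $k=1$ gives \textsc{Longest Path}, and taking $\ell_1=\cdots=\ell_k=1$ gives a flow problem.

Bang-Jensen et al.~\cite{BHM} showed that a subdivision of a spindle $F$ can be found in time $n^{O(|V(F)|)}$, and left open whether the problem is fixed-parameter tractable (\FPT). On undirected graphs it is, by the topological minor algorithm of Grohe et al.~\cite{GKMW}. Ara\'ujo et al.~\cite{ACMSS} studied the directed problem in detail. They proved that maximizing $k$ for $(k\times\ell)$-spindles is polynomial if $\ell\le3$ and {\sf NP}-hard for each $\ell\ge4$. They also gave algorithms running in time $2^{O(\ell_2)}\cdot n^{O(\ell_1)}$ for $(\ell_1,\ell_2)$-spindles with $\ell_1\le\ell_2$, and in time $O(\ell^k\cdot n^{2k+1})$ for $(k\times\ell)$-spindles in acyclic digraphs. They expected the general problem to be \FPT, and singled out three open cases: $(k\times\ell)$-spindles with fixed $\ell\ge4$, spindles with two paths, and acyclic input digraphs.

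The closest later result that we know is due to Fomin et al.~\cite{FGKSS}, who find in time $k^{O(kL)}\cdot n^{O(1)}$ a family of $k\ge2$ disjoint directed paths between two vertex sets whose {\sl total} length is at least $L$. A single long path can satisfy that requirement, whereas a spindle constrains every path separately.

\medskip

Our main result covers all spindles and all digraphs.

\begin{theorem}\label{thm:main}
Given a digraph $G$ and a spindle $F$, one can decide deterministically in time $|A(F)|^{O(|V(F)|)}\cdot n^{O(1)}$ whether $G$ contains a subdivision of $F$. The same holds if the tail and the head of the subdivision are prescribed.
\end{theorem}

Hence the problem is \FPT{} parameterized by $|A(F)|=\ell_1+\cdots+\ell_k$, and parameterized by $|V(F)|$ if $F$ has no parallel arcs. In particular, every {\sf NP}-hard case of the dichotomy of~\cite{ACMSS} can be solved in time $2^{O(k\log k)}\cdot n^{O(1)}$.

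The algorithm is a bounded search tree, each step of which lowers one length requirement by one. We split the tail into $k$ sources and look at their out-neighbors, ignoring those that are ruled out by a flow computation. If every system of disjoint paths meets few out-neighbors of some source, then hashing separates the correct out-neighbor from the rest of the solution, in the spirit of color-coding~\cite{AYZ} and random separation~\cite{CCC}. Otherwise we find, for each source that still has a length requirement, many long paths whose initial segments are disjoint. The main ingredient is an \emph{exchange lemma}, which states that some solution then uses the first arc of one of these paths.

Combining our algorithm with the representative families argument of~\cite{ACMSS} gives a better bound for two paths.

\begin{theorem}\label{thm:two}
Given a digraph $G$ and integers $\ell_2\ge\ell_1\ge1$, one can decide deterministically in time $2^{O(\ell_2+\ell_1\log\ell_1)}\cdot n^{O(1)}$ whether $G$ contains a subdivision of the $(\ell_1,\ell_2)$-spindle.
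\end{theorem}

Finally, we examine how far Theorem~\ref{thm:main} can be improved. It was shown in~\cite{ACMSS} that finding a subdivision of the disjoint union of {\sl two} spindles is \Wone-hard on acyclic digraphs. The following reduction applies to a single spindle.

\begin{theorem}\label{thm:hard}
Given an instance of \textsc{Binary CSP} with $h$ constraints over a domain of size $d$, one can construct in polynomial time an acyclic digraph $G$ and integers $\ell=O(h)$ and $k=O(h+d\sqrt h)$ such that the instance is satisfiable if and only if $G$ contains a subdivision of the $(\ell,1,\ldots,1)$-spindle with $k$ paths. The same holds for the $(\ell,2,\ldots,2)$-spindle with $k$ paths.

In particular, if $F$ may have parallel arcs, then finding a subdivision of a spindle $F$ in an acyclic digraph is \Wone-hard parameterized by $|V(F)|$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:hard} together answer the question of~\cite{ACMSS}, which was posed for the parameter $|V(F)|$, both with and without parallel arcs. Theorem~\ref{thm:hard} also gives an obstacle to a running time of $2^{O(|A(F)|)}\cdot n^{O(1)}$, which we discuss in Section~\ref{sec:concl}. None of our results relies on the Exponential Time Hypothesis or on its recently announced refutations~\cite{Ant,Ope}.

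\medskip
\noindent\textbf{Organization of the paper}. Section~\ref{sec:prelim} contains notation and the known algorithms that we use. Theorems~\ref{thm:main}, \ref{thm:two}, and~\ref{thm:hard} are proved in Sections~\ref{sec:main}, \ref{sec:two}, and~\ref{sec:hard}, respectively. Section~\ref{sec:concl} describes what remains open.

\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Digraphs}. All paths and cycles are directed and simple, and their \emph{length} is their number of arcs. We write $P[x,y]$ for the subpath of $P$ from $x$ to $y$, and $[k]$ for $\{1,\ldots,k\}$. The size of the input is denoted by $n$.

An \emph{in-forest} is an acyclic digraph with all out-degrees at most one. Suppose that an in-forest is the union of isolated vertices and at most $c\ge1$ paths. Then it has at most $c$ non-isolated vertices of in-degree zero. Consequently, for every vertex $w$ and every $r\ge1$,
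\begin{equation}\label{eq:forest}
\text{at most $cr$ vertices reach $w$ by a path of length less than $r$.}
\end{equation}

\noindent\textbf{Parameterized complexity}. A problem is \FPT{} parameterized by $\kappa$ if it can be solved in time $f(\kappa)\cdot n^{O(1)}$ for a computable function $f$. An instance of \textsc{Binary CSP} has variables ranging over a domain $[d]$, and $h$ constraints. A constraint $e$ is an ordered pair of distinct variables together with a set $R_e\subseteq[d]^2$ of allowed pairs of values. The problem is \Wone-hard parameterized by $h$, since the existence of a clique on $\kappa$ vertices is expressed by $\binom\kappa2$ constraints.

We use the following deterministic algorithms. Only the first is needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:known}
Given a digraph $G$, distinct vertices $u,v$, and an integer $r$, each of the following can be done in time $2^{O(r)}\cdot n^{O(1)}$.
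\begin{itemize}
\item[(i)] {\rm\cite{FLPSZ}} Find a $(u,v)$-path of length at least $r$, if there is one.
\item[(ii)] {\rm\cite{AYZ}} Decide whether a given spindle with two paths and at most $r$ vertices is a subdigraph of $G$.
\item[(iii)] {\rm\cite{FLPS}} Compute a family of $2^{O(r)}$ $(u,v)$-paths on $r$ vertices such that, whenever a set of at most $2r$ vertices is avoided by some $(u,v)$-path on $r$ vertices, it is avoided by a path of the family.
\end{itemize}
\end{proposition}

\noindent\textbf{Linkages}. An instance of \textsc{Long Linkage} consists of a digraph $G=(V,A)$, a set $S=\{s_1,\ldots,s_k\}$ of \emph{sources}, a set $T$ of $k$ \emph{sinks} disjoint from $S$, and positive integers $\ell_1,\ldots,\ell_k$. No arc enters a source or leaves a sink. A \emph{linkage} is a family $\Pcal=(P_1,\ldots,P_k)$ of vertex-disjoint paths such that $P_i$ goes from $s_i$ to some sink. It is a \emph{solution} if each $P_i$ has length at least $\ell_i$. The task is to decide whether there is a solution. We set
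\[
I=\{i\in[k]:\ell_i\ge2\},\qquad \ell=\max_i\ell_i,\qquad \lambda=\sum_i(\ell_i-1).
\]

A \emph{predecessor map} is a bijection $p\colon V\setminus S\to V\setminus T$ such that, for every $v$, either $p(v)=v$ or $(p(v),v)\in A$. Iterating $p^{-1}$ from the sources produces a linkage. Conversely, a linkage $\Pcal$ defines a predecessor map $p$, where $p(v)$ is the vertex before $v$ if $v$ is on $\Pcal$, and $p(v)=v$ otherwise.

The \emph{residual digraph} $D$ of $\Pcal$ has vertex set $V\setminus S$. For $v\ne w$, it has the arc $(v,w)$ if $w=p(v)$ or $(p(v),w)\in A$. Note that a vertex outside $\Pcal$ has the same out-neighbors in $D$ as in $G$. Given a cycle $C$ of $D$, put $p'(w)=p(v)$ for each arc $(v,w)$ of $C$, and $p'(w)=p(w)$ for $w\notin V(C)$. Then $p'$ is again a predecessor map, and we say that its linkage is obtained by \emph{switching along $C$}. This is the usual exchange along an alternating cycle of a perfect matching.

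We call $P_j-s_j$ the \emph{$j$th lane} of $\Pcal$ and denote its first vertex by $x_j$.

\section{Finding subdivisions of arbitrary spindles}
\label{sec:main}

We deduce Theorem~\ref{thm:main} from the following result.

\begin{theorem}\label{thm:linkage}
\textsc{Long Linkage} can be solved deterministically in time $(k+\lambda)^{O(\lambda)}\cdot n^{O(1)}$.
\end{theorem}

In Sections~\ref{sec:fans} and~\ref{sec:exchange} we fix an instance with $I\ne\emptyset$, so that $\ell\ge2$.

\subsection{Useful vertices and fans}
\label{sec:fans}

A vertex $v\notin S$ is \emph{useful} if, for some $i\in I$, the digraph obtained from $G$ by adding the arc $(s_i,v)$ has a linkage using this arc. The useful vertices can be computed by a flow algorithm. They can also be read off from any linkage.

\begin{lemma}\label{lem:useful}
Let $\Pcal$ be a linkage with residual digraph $D$. A vertex $v\notin S$ is useful if and only if $D$ has a path from $v$ to $\{x_i:i\in I\}$. In particular, every vertex that comes after a useful vertex on a lane is useful.
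\end{lemma}
\begin{proof}
The vertices $x_i$ with $i\in I$ are useful. Suppose that $D$ has a path from $v\ne x_i$ to $x_i$, where $i\in I$. Adding $(s_i,v)$ to $G$ adds $(x_i,v)$ to $D$. Switching along the resulting cycle gives a linkage that uses $(s_i,v)$.

Conversely, let $p$ be the predecessor map of $\Pcal$, and let $p'$ be that of a linkage using the added arc $(s_i,v)$. The permutation $\pi=(p')^{-1}\circ p$ of $V\setminus S$ maps $x_i$ to $v$. If $w\ne x_i$ and $\pi(w)\ne w$, then $p'(\pi(w))=p(w)\ne s_i$, so $(w,\pi(w))$ is an arc of $D$. The orbit of $v$ therefore contains a path of $D$ from $v$ to $x_i$.

The last assertion holds because $D$ contains the reverse of every arc of a lane.
\end{proof}

Let $i\in I$. A \emph{route} of $i$ is a path from $s_i$ to $T$ that has at least $\ell$ internal vertices and all of whose vertices other than $s_i$ are useful. Its \emph{stem} is the set of its first $\ell$ internal vertices. An \emph{$m$-fan} of $i$ is a family of $m$ routes of $i$ with pairwise disjoint stems. Apart from this, the routes may intersect arbitrarily. Let $N_i$ be the set of useful out-neighbors of $s_i$ that are not sinks.

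\begin{lemma}\label{lem:fan}
Given $i\in I$ and $m\ge1$, one can in time $2^{O(\ell)}\cdot(mn)^{O(1)}$ either find an $m$-fan of $i$, or conclude correctly that every linkage contains at most $km\ell^2+m^2\ell^3$ vertices of $N_i$.
\end{lemma}
\begin{proof}
We work in the subdigraph induced by $s_i$ and the useful vertices, and grow an in-forest $Y$, which initially consists of the useful sinks. A \emph{$Y$-path} is a path from $s_i$ to $Y$ with no internal vertex in $Y$. As long as there is a $Y$-path with at least $\ell$ internal vertices, we add one to $Y$, omitting $s_i$. Such a path can be found by identifying the vertices of $Y$ and applying Proposition~\ref{prop:known}(i). If $m$ rounds succeed, we stop, and extending the $m$ paths along $Y$ to $T$ gives an $m$-fan.

Assume that fewer than $m$ rounds succeed. Then every $Y$-path has fewer than $\ell$ internal vertices. By a flow algorithm, compute a largest family of $Y$-paths that pairwise share only $s_i$. Let $\mu$ be its size.

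Suppose that $\mu\ge km\ell+m^2\ell^2$. For the end $y$ of a path in the family, let $Y(y)$ be the set of vertices that $y$ reaches in $Y$ by a path of length less than $\ell$. By~\eqref{eq:forest}, each vertex belongs to at most $m\ell$ of these sets. Discard the at most $km\ell$ paths for which $Y(y)$ contains a sink. Each remaining set has exactly $\ell$ vertices and meets at most $m\ell^2$ of the sets, including itself. So we can greedily choose $m$ paths whose sets $Y(y)$ are pairwise disjoint. Extended along $Y$, they form an $m$-fan.

Suppose now that $\mu<km\ell+m^2\ell^2$, and let $\Pcal$ be any linkage. For $v\in N_i$ on $\Pcal$, take the arc $(s_i,v)$ and follow the lane of $v$ until reaching $Y$. By Lemma~\ref{lem:useful}, the rest of this lane, including its sink, is useful, so we obtain a $Y$-path. Two such paths with different ends share only $s_i$, so there are at most $\mu$ ends. Each end arises from at most $\ell$ vertices $v$, because $Y$-paths have fewer than $\ell$ internal vertices. Thus $\Pcal$ contains at most $\mu\ell$ vertices of $N_i$.
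\end{proof}

\subsection{The exchange lemma}
\label{sec:exchange}

A route need not be part of any linkage. Nevertheless, if {\sl every} $i\in I$ has a large fan, then some solution uses the first arc of a route.

\begin{lemma}\label{lem:exchange}
Let $m=3k^5\ell^4$, and suppose that an $m$-fan is given for every $i\in I$. If there is a solution, then there is a solution containing the first arc of a route of one of these fans.
\end{lemma}
\begin{proof}
Let $\Pcal$ be a solution, with predecessor map $p$ and residual digraph $D$, and let $L$ be the set of vertices on its lanes. For $i\in I$, let $B_i$ consist of the first $\ell_i-1$ vertices of the $i$th lane. This set contains $x_i$ and no sink. Put $B=\bigcup_{i\in I}B_i$.

We will switch along a cycle of $D$. To find it, we first simplify $D$ outside the lanes. We then divide the useful part of the lanes into regions, one for each $B_j$, and show that each $s_i$ with $i\in I$ can be given a long path by a change that meets the lanes in only one region.

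\medskip
\noindent\textbf{Step 1: entering the lanes}. Let $m'=3k^4\ell^3$, so that $m=k\ell m'$. We keep $m'$ routes of each fan in such a way that all kept stems are pairwise disjoint. This can be done one fan at a time, since the stems kept earlier meet at most $(k-1)\ell m'$ stems of the current fan.

We build an in-forest $Z\subseteq D$, starting with the vertices of $B$ and no arcs.
\begin{itemize}
\item For each $j\notin I$ whose lane has a useful vertex, let $z_j$ be the first such vertex. Add a shortest path of $D$ from $z_j$ to the current forest. It exists by Lemma~\ref{lem:useful}.
\item Then consider each $i\in I$ in turn. If some kept route of $i$ has its stem disjoint from $L\cup V(Z)$, choose one such route, and add its subpath from its first internal vertex to its first vertex in $L\cup V(Z)$.
\end{itemize}
The final forest $Z$ is the union of $B$ and at most $k$ paths. All its vertices are useful, each $z_j$ reaches $B$ in $Z$, and every vertex of $Z$ outside $L$ has an outgoing arc. For $y\in V(Z)\setminus L$, let $e(y)$ be the first vertex of $L$ reached from $y$ in $Z$. For $y\in L$, let $e(y)=y$.

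Consider a kept route of $i$ whose stem meets $L\cup V(Z)$. Follow it from $s_i$ to its first vertex $y$ in this set, and then follow $Z$ to $e(y)$. We call the result an \emph{entry} of $i$. It is a path of $G$ that begins with the first arc of the route, has no internal vertex in $L$, and ends at a useful vertex of $L$. For each $i\in I$, one of the following holds:
\begin{itemize}
\item[(a)] some entry of $i$ has length at least $\ell$;
\item[(b)] the entries of $i$ have at least $3k^3\ell^2$ distinct ends.
\end{itemize}
Indeed, if a path was added to $Z$ for $i$, then the entry of the chosen route contains its whole stem, and (a) holds. Otherwise all $m'$ kept routes of $i$ give entries, and their vertices $y$ are distinct. If (a) fails, then by~\eqref{eq:forest} at most $k\ell$ of these entries have the same end, which gives~(b).

\medskip
\noindent\textbf{Step 2: a digraph on the lanes}. Define a digraph $D^*$ on the useful vertices of $L$. The vertices of $B$ have no outgoing arcs. A vertex $w\notin B$ has
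\begin{itemize}
\item the \emph{back arc} $(w,p(w))$, if $p(w)$ is a vertex of $D^*$, and
\item the \emph{jump} $(w,e(y))$, if $(w,y)$ is an arc of $Z$ and $e(y)\ne p(w)$.
\end{itemize}
Every vertex of $D^*$ reaches $B$. Indeed, back arcs lead to $B$ or to some $z_j$, and the path of $Z$ from $z_j$ to $B$ gives a path of $D^*$ when the vertices outside $L$ are suppressed.

Let $D^+$ be obtained from $D^*$ by adding the arcs $(w,p(w))$ within each set $B_j$, and one arc $(x_i,x)$ for each entry of $i$ with end $x$. We allow loops and parallel arcs here. A jump $(w,e(y))$ stands for the path $(w,y,\ldots,e(y))$ of $Z$. The arc of an entry of $i$ stands for this entry with $s_i$ replaced by $x_i$, whose arcs belong to $D$ since $p(x_i)=s_i$.

Let $C$ be a cycle of $D^+$, other than a loop given by an entry of length one. Replacing its arcs by the paths they stand for yields a cycle of $D$. To see that no vertex is repeated, note that an internal vertex $y\in V(Z)$ of such a path determines the head $e(y)$ of the arc, and that the arcs of $C$ have distinct heads. The internal vertices outside $Z$ belong to pairwise disjoint stems. We may therefore switch along $C$. The new linkage has the following properties.
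\begin{itemize}
\item[(S1)] If $C$ contains the arc of an entry of $i$, then the path from $s_i$ begins with this entry.
\item[(S2)] If $C$ contains a jump $(w,x)$, then a path that reaches $p(w)$ continues to $x$, with no vertex of $L$ in between.
\item[(S3)] If $w\in L\setminus V(C)$, then a path that reaches $p(w)$ continues with the arc $(p(w),w)$.
\end{itemize}

For $j\in I$, let the \emph{region} $\Omega_j$ be the set of vertices that reach $B_j$ in $D^*$ but reach no $B_{j'}$ with $j'<j$. The regions partition $V(D^*)$, and $B_j\subseteq\Omega_j$. Every path of $D^*$ from $\Omega_j$ to $B_j$ stays in $\Omega_j$. Moreover, $\Omega_j\setminus B$ meets each lane in an interval. This is because, of two useful vertices outside $B$ on the same lane, the later one reaches the earlier one in $D^*$.

\medskip
\noindent\textbf{Step 3: making one path long}.

\begin{claim}\label{claim:long}
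For every $i\in I$ there are an index $\sigma(i)\in I$, an entry $E_i$ of $i$, and a path $W_i$ of $D^*[\Omega_{\sigma(i)}]$ from the end of $E_i$ to $B_{\sigma(i)}$ with the following property. If a cycle $C$ of $D^+$ contains the arc of $E_i$ followed by $W_i$, and every vertex of $C$ in $\Omega_{\sigma(i)}\setminus B$ lies on $W_i$, then after switching along $C$ the path from $s_i$ has length at least $\ell$.
\end{claim}
\begin{proof}[Proof of the claim]
In case (a), take an entry of length at least $\ell$, the index $\sigma(i)$ of the region containing its end, and any path of $D^*$ from this end to $B_{\sigma(i)}$. The property follows from (S1).

Assume (b). Since $|B|\le k\ell$, at least $2k^3\ell^2$ ends lie outside $B$. There are $k$ lanes and at most $k$ regions, so some set $X$ of at least $2k\ell^2$ ends lies on one lane and in one set $\Omega_j\setminus B$. Put $\sigma(i)=j$.

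Let $v_0$ be the first vertex of $X$ on its lane, and let $W$ be a path of $D^*$ from $v_0$ to $B_j$ with as few jumps as possible. Removing the jumps splits $W$ into \emph{runs} $R_0,\ldots,R_q$. The run $R_g$ goes backwards along a lane from a vertex $v_g$ to a vertex $u_g$, possibly with $u_g=v_g$, and the jumps are the arcs $(u_g,v_{g+1})$. The only vertex of $W$ in $B$ is $u_q$.

\emph{If $g<g'$ and the runs $R_g$ and $R_{g'}$ are on the same lane, then $R_g$ comes before $R_{g'}$ on that lane.} Otherwise, follow back arcs from $v_g$. If $v_{g'}\notin B$, we reach $v_{g'}$ and can continue along $W$. If $v_{g'}\in B$, the lane is the $j$th one and we reach $B_j$. In both cases we save a jump, a contradiction. In particular, $R_q$ is the only run on the $j$th lane.

If $R_g$ is not the last run on its lane, let $R_{g'}$ be the following one and define $\nx(g)=g'+1$. Here $g<g'<q$. The partial function $\nx$ is injective, satisfies $\nx(g)>g$, and is undefined for at most $k$ indices. It thus partitions $\{0,\ldots,q\}$ into at most $k$ chains. Call $g$ \emph{good} if $\nx$ can be applied $\ell$ times starting from $g$. At most $k\ell$ indices are not good.

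For $x\in X$, let $g(x)$ be the largest index $g$ such that $u_g$ is on the lane of $x$ and does not come after $x$. It exists because $g=0$ qualifies. Let $W^x$ follow back arcs from $x$ to $u_{g(x)}$ and then follow $W$. The runs of larger index on this lane come after $x$, so $W^x$ is a path. We will take $W_i=W^x$, and an entry $E_i$ ending at $x$, for a suitable $x\in X$.

Switch along a cycle $C$ as in the claim, and let $P'$ be the new path from $s_i$. By (S1), it reaches $x$. By (S3), it then moves forward through the interval in which $\Omega_j\setminus B$ meets the lane, for as long as the next vertex is not on $W^x$. If $R_{g(x)}$ is the last run on this lane, then $P'$ visits the rest of the interval. Otherwise, let $R_{g'}$ be the following run on the lane. Then $P'$ reaches $p(u_{g'})$, and by (S2) it continues to $v_{g'+1}=v_{\nx(g(x))}$. The same reasoning shows that, for $g>g(x)$, if $P'$ visits $v_g$ and $\nx(g)$ is defined, then $P'$ visits $v_{\nx(g)}$.

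Suppose that $\ell$ vertices of $X$ have the same value of $g(\cdot)$. Take $x$ to be the first of them on the lane. They all precede the run following $R_{g(x)}$ on this lane, if there is one, so $P'$ visits all of them. Otherwise $g(\cdot)$ takes at least $|X|/\ell>k\ell$ values, and we take $x$ such that $g(x)$ is good. Then $P'$ visits $\ell$ distinct vertices of the form $v_g$. In both cases $P'$ has length at least $\ell$.
\end{proof}

\noindent\textbf{Step 4: closing a cycle}. The map $\sigma\colon I\to I$ permutes some nonempty set $I'\subseteq I$ cyclically. For $i\in I'$, start at $x_i$, take the arc of $E_i$, follow $W_i$, and go backwards within $B_{\sigma(i)}$ to $x_{\sigma(i)}$. After its first arc, this walk is a path in $\Omega_{\sigma(i)}$. The regions $\Omega_{\sigma(i)}$ with $i\in I'$ are pairwise disjoint, so these walks form a cycle $C$ of $D^+$. If $C$ is a loop, then its entry ends in $B$, so it was chosen in case (a) and has length at least two.

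Switch along $C$. For $i\in I'$, Claim~\ref{claim:long} shows that the new path from $s_i$ has length at least $\ell\ge\ell_i$, and by (S1) it begins with the first arc of a route of the fan of $i$. For $i\in I\setminus I'$, the cycle avoids $\Omega_i\supseteq B_i$. By (S3), the new path from $s_i$ then contains the $\ell_i-1$ vertices of $B_i$ as internal vertices, so it has length at least $\ell_i$. For $i\notin I$, any path from $s_i$ to $T$ is long enough. The new linkage is therefore a solution of the required kind.
\end{proof}

\subsection{Wrapping up the algorithm}

For $i\in I$ and $X\subseteq N_i$, \emph{contracting $X$ into $s_i$} means the following. Replace the arcs leaving $s_i$ by arcs from $s_i$ to all vertices outside $X$ that have an in-neighbor in $X$, delete $X$, and decrease $\ell_i$ by one. This decreases $\lambda$ by one, and it has two further properties.
\begin{itemize}
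\item[(C1)] If the new instance has a solution, then so does the original one. It suffices to insert a suitable vertex of $X$ after $s_i$.
\item[(C2)] If the original instance has a solution whose intersection with $X$ is $\{x_i\}$, then the new instance has a solution. It suffices to skip $x_i$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:linkage}]
If $\lambda=0$, every linkage is a solution, and we use a flow algorithm. Otherwise, let $m=3k^5\ell^4$ and $M=km\ell^2+m^2\ell^3$, and apply Lemma~\ref{lem:fan} to every $i\in I$. We distinguish two cases.

Suppose first that we obtain an $m$-fan for every $i\in I$. For every $i\in I$ and every route in its fan, we recurse on the instance obtained by contracting $\{x\}$ into $s_i$, where $x$ is the first internal vertex of the route. There are at most $km$ branches. If there is a solution, then by Lemma~\ref{lem:exchange} and (C2) some branch has one.

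Suppose now that, for some $i\in I$, we learn that every linkage has at most $M$ vertices in $N_i$. Number the vertices by distinct integers in $[n]$. For each of the first $\lceil M\log_2n\rceil+1$ primes $\rho$ and each residue $a$ modulo $\rho$, we recurse on the instance obtained by contracting
\[
X_{\rho,a}=\{v\in N_i: v\equiv a \pmod \rho\}
\]
into $s_i$. There are $(M\log n)^{O(1)}$ branches. Let $\Pcal$ be a solution. Its vertex $x_i$ belongs to $N_i$. The product of the numbers $|v-x_i|$ over the other vertices $v$ of $\Pcal$ in $N_i$ is at most $n^M$, so one of our primes $\rho$ does not divide it. For $a\equiv x_i\pmod\rho$, the set $X_{\rho,a}$ meets $\Pcal$ exactly in $x_i$. By (C2), this branch has a solution.

In both cases we accept if and only if some branch accepts, which is correct by (C1). The search tree has depth at most $\lambda$. Each node has $(k\ell\log n)^{O(1)}$ children and takes time $2^{O(\ell)}\cdot n^{O(1)}$. Finally, $\ell\le\lambda+1$, and $(\ln n)^a\le a!\cdot n$ for every integer $a\ge0$. The total time is thus $(k+\lambda)^{O(\lambda)}\cdot n^{O(1)}$.
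\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the $(\ell_1,\ldots,\ell_k)$-spindle. By trying all pairs of vertices, we may assume that the tail $u$ and the head $v$ are prescribed. While $G$ has an arc $(u,v)$ and some $\ell_i$ equals one, we assign this arc to the $i$th path and remove both. This preserves the answer. If no path remains to be found, we accept.

Otherwise, none of the remaining $k'$ paths can use an arc $(u,v)$. We delete these arcs, the arcs entering $u$, and the arcs leaving $v$. Replacing each of $u$ and $v$ by $k'$ copies gives an equivalent instance of \textsc{Long Linkage}. It satisfies $\lambda=|V(F)|-2$ and $k'+\lambda\le|A(F)|$, so Theorem~\ref{thm:linkage} gives the claimed bound.
\end{proof}

\section{Finding subdivisions of 2-spindles}
\label{sec:two}

The reduction below is that of Ara\'ujo et al.~\cite{ACMSS}, and we include its proof for completeness. The only change is in the last step, where Theorem~\ref{thm:linkage} replaces an enumeration of $n^{O(\ell_1)}$ paths.

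\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Theorem~\ref{thm:main}, we may assume that $\ell_2\ge2$. Using Proposition~\ref{prop:known}(ii), we first look for a subdivision with at most $4\ell_2$ vertices. Assume that there is none. For all distinct vertices $u,u'$, compute the family $\mathcal Q_{u,u'}$ of Proposition~\ref{prop:known}(iii) with $r=\ell_2$.

Suppose that a subdivision exists, and take one with the fewest vertices. Let $P_1$ and $P_2$ be its two $(u,v)$-paths, where $P_2$ is at least as long as $P_1$. Then $P_2$ has length more than $2\ell_2$. Let $u'$ be the $\ell_2$th vertex of $P_2$, and let $B$ consist of the last $\ell_1$ vertices of $P_1$ and the last $\ell_2$ vertices of $P_2$. Since $P_2[u,u']$ avoids $B$, so does some $Q\in\mathcal Q_{u,u'}$.

Let $w_2$ be the first vertex of $Q$ on $P_2[u',v]$, and let $w_1$ be the last vertex of $Q[u,w_2]$ on $P_1$. The paths $P_1[w_1,v]$ and $Q[w_1,w_2]\cup P_2[w_2,v]$ are internally disjoint. As $w_1,w_2\notin B$, they have lengths at least $\ell_1$ and $\ell_2$. By minimality, $w_1=u$ and $w_2=u'$. Hence there is a subdivision whose second path begins with $Q$.

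It therefore suffices to do the following for all $u,u'$, all $Q\in\mathcal Q_{u,u'}$, and all $v\notin V(Q)$. Delete the internal vertices of $Q$, the arcs entering $u$ or $u'$, and the arcs leaving $v$. Replace $v$ by two copies, which are the sinks, and solve \textsc{Long Linkage} with sources $u,u'$ and lengths $\ell_1,1$. Any solution, together with $Q$, forms the desired subdivision. There are $2^{O(\ell_2)}\cdot n^3$ instances, and by Theorem~\ref{thm:linkage} each takes time $(\ell_1+1)^{O(\ell_1)}\cdot n^{O(1)}$.
\end{proof}

\section{Hardness on directed acyclic graphs}
\label{sec:hard}

In the reduction for Theorem~\ref{thm:hard}, the long path chooses an assignment and the other paths check the constraints. To keep $k$ small, the same paths have to check many constraints in succession. We arrange this with a layered form of the queue layouts of Heath and Rosenberg~\cite{HR}. Given a linear order of the variables, call a set of constraints a \emph{queue} if its pairs of variables can be listed as $(\alpha_1,\beta_1),\ldots,(\alpha_r,\beta_r)$ with $\alpha_1<\cdots<\alpha_r<\beta_1<\cdots<\beta_r$.

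\begin{lemma}\label{lem:queues}
An instance of \textsc{Binary CSP} with $h\ge1$ constraints can be transformed in polynomial time into an equivalent instance over the same domain, with $O(h)$ linearly ordered variables and $O(h)$ constraints partitioned into $O(\sqrt h)$ queues.
\end{lemma}
\begin{proof}
Replace each variable by one copy for each of its occurrences, and join the copies by a chain of equalities. Every variable now occurs in at most three constraints. Number the variables $0,\ldots,2h-1$, and let $b=\lceil\sqrt{2h}\,\rceil$.

The new variables form three consecutive layers. The first contains the variables $u$ in increasing order. The second contains a variable $w_e$ for each constraint $e=(u,v)$, sorted lexicographically by $(\lfloor v/b\rfloor,u)$ with ties broken arbitrarily. The third contains a copy $u'$ of each variable $u$, in increasing order. The new constraints are $u=u'$ for every $u$, and $u=w_e$ and $(w_e,v')\in R_e$ for every $e=(u,v)$. This instance is equivalent to the original one.

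Put the constraints of the first kind in one class. Classify those of the second kind by $\lfloor v/b\rfloor$, and those of the third kind by $v\bmod b$. Each variable occurs in at most four constraints, so we can greedily split every class into at most seven parts in which no two constraints share a variable. Within a part, the first variables are ordered in the same way as the second variables. For the third kind, this holds because distinct numbers $v$ with the same residue have distinct quotients. Hence each part is a queue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:queues}. Let $h'$ be the new number of constraints, and number the queues $1,\ldots,q$.

\medskip
\noindent\textbf{Construction}. We begin with a sequence of \emph{columns}. For each variable $\alpha$ and each constraint $e$ containing it, there is a \emph{test column} with $d$ vertices, indexed by $[d]$. The test columns of $\alpha$ form a \emph{block}, in which they are sorted by the numbers of the queues of their constraints. These numbers are distinct. The blocks follow the order of the variables. We insert a one-vertex column, called a \emph{junction}, before the first block, between consecutive blocks, and after the last block. Finally, we add a first column $\{s\}$ and a last column $\{t\}$.

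Consecutive columns are joined by \emph{main paths}, each of length six and with new internal vertices. Between two test columns, we join the vertices with the same index. Between any other two consecutive columns, we join every vertex of the first to every vertex of the second. Number the columns from zero, and let $\ell$ be six times the number of the column $\{t\}$.

For a constraint $e=(\alpha,\beta)$ and $c\in[d]$, let $a_{e,c}$ and $b_{e,c}$ be the vertices with index $c$ in the test columns of $(\alpha,e)$ and $(\beta,e)$. We add vertices $f_e$, $g_e$, $a^\pm_{e,c}$, and $b^\pm_{e,c}$, and the arcs of the paths
\[
(a^-_{e,c},a_{e,c},a^+_{e,c}),\qquad (b^-_{e,c},b_{e,c},b^+_{e,c}),\qquad (s,f_e,a^+_{e,c}),\qquad (b^-_{e,c},g_e,t),
\]
each arc being added only once. For every $(c,c')\in R_e$, we add the \emph{transfer arc} $(a^-_{e,c},b^+_{e,c'})$. For each queue, listed in order as $e_1,\ldots,e_r$, and each $c\in[d]$, we add the arcs
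\[
(s,a^-_{e_1,c}),\qquad (a^+_{e_i,c},a^-_{e_{i+1},c})\quad(1\le i<r),\qquad (a^+_{e_r,c},t),
\]
and the same arcs with $b$ in place of $a$. They complete $2d$ paths from $s$ to $t$ for each queue, which we call \emph{wires}. This defines $G$. Let $k=1+2dq+h'$, which is both the out-degree of $s$ and the in-degree of $t$. We have $\ell=O(h)$ and $k=O(h+d\sqrt h)$.

Give height $6i$ to the vertices of column $i$, and let the height increase by one along each arc of a main path. Give $a^\pm_{e,c}$ the height of $a_{e,c}$ plus or minus two, according to the sign, and do likewise for $b^\pm_{e,c}$. Give $f_e$ height $2$ and $g_e$ height $\ell-2$. Every arc outside the main paths increases the height by at least two. Hence $G$ is acyclic, and its paths of length at least $\ell$ are exactly the $(s,t)$-paths composed of main paths. Such a path visits all junctions and keeps the same index throughout each block, so it corresponds to an assignment. Since $(s,t)$ is not an arc, the two spindles in the statement give the same answer in $G$.

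\medskip
\noindent\textbf{From an assignment to a spindle}. Let $\varphi$ be a satisfying assignment, and let $P$ be the corresponding path of length $\ell$. Start with the union of all wires. For each constraint $e=(\alpha,\beta)$, with $c=\varphi(\alpha)$ and $c'=\varphi(\beta)$, remove $a_{e,c}$ and $b_{e,c'}$ from this union, and add the paths
\[
(s,f_e,a^+_{e,c}),\qquad (a^-_{e,c},b^+_{e,c'}),\qquad (b^-_{e,c'},g_e,t).
\]
In the resulting acyclic digraph, $s$ has out-degree $k-1$, and every vertex other than $s$ and $t$ has in-degree and out-degree one. It therefore consists of $k-1$ internally disjoint $(s,t)$-paths, and these meet $P$ only in $s$ and $t$.

\medskip
\noindent\textbf{From a spindle to an assignment}. Suppose that $G$ contains a subdivision of the spindle. Let $P$ be its path of length at least $\ell$, and let $\varphi$ be the corresponding assignment. Call the other $k-1$ paths \emph{auxiliary}. They avoid the junctions, and they use all arcs at $s$ and $t$ that are not on $P$.

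Let $U_j$ consist of all the vertices $f_e,g_e,a_{e,c},a^\pm_{e,c},b_{e,c},b^\pm_{e,c}$ with $e$ in the $j$th queue. An auxiliary path can move from $U_j$ to another set $U_{j'}$ only along a main path inside a block, and then $j'>j$. The number of arcs from $s$ to $U_j$ equals the number of arcs from $U_j$ to $t$, and all of them are used. By induction on $j$, no auxiliary path enters $U_j$ from another set, and so none leaves $U_j$ for another set. Thus the auxiliary paths use no main path.

Fix a queue $e_1,\ldots,e_r$, and let $y_i$ be the total number of transfer arcs of $e_1,\ldots,e_i$ that are used. All the vertices $f_e$ and $g_e$ are used. By flow conservation, the auxiliary paths therefore contain exactly $d+i-y_i$ of the $d$ vertices $a^+_{e_i,c}$, and exactly $d-i+y_i$ of the $d$ vertices $b^+_{e_i,c}$. Both numbers are at most $d$, so both equal $d$. Each of these vertices has only one out-neighbor, and the first arc of each wire is used. It follows that all the vertices $a^-_{e_i,c}$ and $b^-_{e_i,c}$ are used as well.

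Now let $e=(\alpha,\beta)$ be a constraint and let $c=\varphi(\alpha)$. Since $a_{e,c}$ is on $P$, the auxiliary path through $a^-_{e,c}$ takes a transfer arc to some $b^+_{e,c'}$, where $(c,c')\in R_e$. The auxiliary path through $b^-_{e,c'}$ cannot then continue along its wire, so it goes to $g_e$. The one through $b^-_{e,\varphi(\beta)}$ also goes to $g_e$, because $b_{e,\varphi(\beta)}$ is on $P$. Only one arc entering $g_e$ is used, so $c'=\varphi(\beta)$. Hence $\varphi$ satisfies $e$.

Finally, the $(\ell,1,\ldots,1)$-spindle has $\ell+1=O(h)$ vertices, which gives the \Wone-hardness.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We showed that finding a subdivision of a spindle $F$ is \FPT{} parameterized by $|A(F)|$, and \Wone-hard parameterized by $|V(F)|$ when parallel arcs are allowed. Theorem~\ref{thm:linkage} also covers digraphs formed by cycles that pairwise share exactly one common vertex, since this vertex can be split into sources and sinks.

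We did not determine the optimal dependence on $L=|A(F)|$. Our bound is $2^{O(L\log L)}$. Already for a single path, Ajaykrishnan et al.~\cite{ALSX} rule out a deterministic running time of $2^{L/s(L)}\cdot n^{O(1)}$, for every computable, nondecreasing, and unbounded function $s$, unless $\FPT=\Wone$. By Theorem~\ref{thm:hard}, a running time of $2^{O(L)}\cdot n^{O(1)}$, even on acyclic digraphs, would solve \textsc{Binary CSP} with $h$ constraints and domain size $\sqrt h$ in time $2^{O(h)}$. For comparison, exhaustive search takes time $2^{O(h\log h)}$, and the recent algorithms of~\cite{Ant,Ope}, as stated in~\cite[Theorem~2.2]{KKN}, take time $2^{O(h\sqrt{\log h})}$ when the values are written in binary. This is an obstacle to a single-exponential algorithm, but it does not show that our bound is optimal.

The reduction uses both a long path and many paths, so it says nothing about two natural special cases. Can a subdivision of the $(\ell_1,\ell_2)$-spindle be found in time $2^{O(\ell_1+\ell_2)}\cdot n^{O(1)}$? Theorem~\ref{thm:two} achieves this when $\ell_1\log\ell_1=O(\ell_2)$. And, for fixed $\ell$, can a subdivision of the $(k\times\ell)$-spindle be found in time $2^{O(k)}\cdot n^{O(1)}$?

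\end{document}
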